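\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\CS}{\mathcal S}
\newcommand{\CD}{\mathcal D}
\newcommand{\CX}{\mathcal X}
\newcommand{\bx}{\mathbf x}
\newcommand{\tA}{\mathsf A}
\newcommand{\tB}{\mathsf B}
\newcommand{\tC}{\mathsf C}
\newcommand{\tD}{\mathsf D}
\newcommand{\TV}{\mathbb{TV}}
\newcommand{\til}{\widetilde}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gr}{Grass}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
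\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Fansy divisors of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe every generalized flag variety $G/P$ by a fansy divisor on its
normalized Chow quotient. For the classical groups there is a dichotomy.
For flags of points and lines, together with their duals in type $\tA$, we list
all non-trivial coefficients; their walls are displaced from those of the tail
fan by at most $2$. For all other flags, the displacement grows at least
exponentially with the rank.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

A normal variety with torus action is encoded by a divisor on a quotient, with
polyhedral subdivisions as coefficients \cite{toral,affan}. Altmann and Hein
derived this ``fansy divisor'' for a projectively normal variety from its affine
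cone \cite[Theorem 5.4]{AH}. For $\Gr(2,n)$ they listed all its coefficients,
one for each boundary divisor of $\overline M_{0,n}$ \cite[Theorem 4.2]{AH}.
For the other flag varieties $G/P$ they determined the tail fan.

We give a formula for the whole fansy divisor of every $G/P$ in
Theorem~\ref{th-GP}, and Proposition~\ref{prop-trop} says which subdivisions
occur in it. Our main result, Theorem~\ref{th-list}, turns this into an explicit
list for the orthogonal and symplectic Grassmannians of $2$-planes and, together
with Proposition~\ref{prop-rest}, for all flag varieties that we call
\emph{tame}. These parametrize flags in $\C^n$ with dimensions in
$\{1,2,n-2,n-1\}$, or isotropic flags of type $\tB_n,\tC_n,\tD_n$ with dimensions
in $\{1,2\}$; here $n\geq5$. Theorem~\ref{th-dich} shows that this is the whole
range of classical series with coefficients of bounded size. In the tame case,
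the walls of a coefficient are displaced from those of the tail fan by at most
$2$. For every other classical flag variety of rank $r\geq6$, some coefficient
needs a displacement of at least $2^{r/6}/(21r)$. For those varieties, and for
the exceptional groups, we obtain the formula and the criterion but no closed
list.

The general formula is a modest extension of \cite{AH} and \cite{affan}; for
complexity one see also \cite{IS}. The difficulty lies in finding the divisors
on the Chow quotient. Besides Kapranov's case $\Gr(2,n)$ \cite{Kap}, this
quotient has been computed for quadrics and point--hyperplane flags
\cite{BHK,OS}, for complete flags in $\C^4$ \cite{CO,BOS}, and for isotropic flags
in $\C^4$ \cite{BS}. A general reconstruction from the Bruhat charts is given in
\cite{OS}. We find the divisors without constructing the quotient, by counting
the moduli in the limit of a degenerating orbit. The use of lattices and trees
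for such limits comes from \cite{Kap,KT,SS}, and the tropicalization of the
symplectic Grassmannian of $2$-planes was studied in \cite{BO}. Our lower bound
uses rigid point configurations in the spirit of \cite{HJS}.

\section{Polyhedral divisors and their gluing}\label{sec-pp}

We work over $\C$. Let $T$ be a torus with character lattice $M$ and dual
lattice $N$, and let $Y$ be a normal projective variety. Consider formal sums
$\CD=\sum_D\Delta_D\otimes D$ over the prime divisors of $Y$. Each $\Delta_D$ is
empty or a polyhedron in $N_\Q$ with a fixed pointed tail cone $\sigma$, and
almost all of them equal $\sigma$. The \emph{locus} $Y'$ of $\CD$ is the
complement of the $D$ with empty coefficient. One calls $\CD$ a
\emph{pp-divisor} if $Y\setminus Y'$ is the support of an effective semiample
divisor, and if $\CD(u)=\sum\min\langle u,\Delta_D\rangle D$ is a semiample
$\Q$-Cartier divisor on $Y'$ for $u\in\sigma^\vee$, which is big for interior
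$u$. It then defines the affine $T$-variety
$X(\CD)=\Spec\bigoplus_u\Gamma(Y',\CD(u))$.

By \cite[Proposition 3.3]{affan}, the localization of $X(\CD)$ at a non-zero
$f\in\Gamma(Y',\CD(u))$ is given by the pp-divisor with coefficients
\begin{equation}\label{eq-loc}
\Delta_D\cap\{\nu\mid\langle u,\nu\rangle=-\ord_Df\}.
\end{equation}

A \emph{fansy divisor} \cite[Definition 2.4]{AH} is a finite set of pp-divisors
$\CD^w=\sum\Delta^w_D\otimes D$ such that for all $w,w'$ there is a $u\in M$ with
two properties. First, for each $D$ some level set of $u$ has $\Delta_D^w$ below
it and $\Delta_D^{w'}$ above it, and meets both in the same set. Second, on the
locus of $\CD^{w'}$, the $D$ with $\Delta^w_D\cap\Delta^{w'}_D=\emptyset$ form the
support of an effective semiample divisor $E$ with $k\CD^{w'}(u)-E$ semiample
for $k\gg0$. The varieties $X(\CD^w)$ are glued along the
$X(\CD^w\cap\CD^{w'})$. One writes $\CS=\sum\CS_D\otimes D$, where
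$\CS_D=\{\Delta^w_D\}_w$.

\section{Fansy divisors of projective $T$-varieties}\label{sec-proj}

Let $X$ be a normal projective variety with an effective $T$-action, and put
$K=\C(X)^T$. Let $z_w$, $w\in\Omega$, be finitely many non-zero semi-invariant
sections of an ample linearized bundle $L$, with weights $u_w$ and without
common zero. They define a finite map $\varphi$ from $X$ to a projective space,
which need not be an embedding. Choose semi-invariant rational functions
$\chi^u$, multiplicative in $u\in M$, and define $p_w\in K^*$ up to a common
factor by
\[
z_w/z_{w'}=(p_w/p_{w'})\,\chi^{u_w-u_{w'}}.
\]
The $p_w$ are the coordinates of the point $\bx\in X(K)$ of the generic orbit at
which all $\chi^u$ equal $1$. For $c\in\Q^\Omega$ let $\CS(c)$ be the subdivision
of $N_\Q$ with the labeled cells
\[
\Delta^w(c)=\{\nu\mid c_w+\langle u_w,\nu\rangle\leq
c_{w'}+\langle u_{w'},\nu\rangle\text{ for all }w'\}.
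\]
Adding an affine function of $u_w$ to $c$ translates $\CS(c)$. The sets
$\{w\mid\nu\in\Delta^w(c)\}$, for $\nu\in N_\Q$, are the \emph{tight sets} of $c$.

A \emph{relation} is an $m\in\Z^\Omega$ with $\sum m_w=0$ and $\sum m_wu_w=0$.
The relations are the characters of the toric variety $\TV(\Sigma)$ of the
secondary fan $\Sigma$, which lives in $\Q^\Omega$ modulo affine functions. We
recall its description from \cite[Chapter 7]{GKZ} and \cite{KSZ}. The smallest
cone $\tau(c)$ containing $c$ consists of those $c'$ for which every tight set of
$c$ lies in a tight set of $c'$. The space $\tau(c)^\perp$ is spanned by the
relations supported on a tight set of $c$. Finally, $\Sigma$ refines the normal
fans of the polytopes
$Q(\til u)=\{m\geq0\mid\sum m_w\til u_w=\til u\}$, where $\til u_w=(u_w,1)$.

The monomials $p^m$ define a $K$-point of the dense torus of $\TV(\Sigma)$. Let
$U$ and $\overline U$ be its closures in that torus and in $\TV(\Sigma)$, and let
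$Y$ be the normalization of $\overline U$ in $K$. For a prime divisor $D$ of $Y$
put $c^D=(\ord_Dp_w)_w$.

\begin{theorem}\label{th-proj}
The variety $Y$ is the normalized Chow quotient of $X$, and $X$ is given by the
fansy divisor $\CS=\sum_D\CS(c^D)\otimes D$. Its member
$\CD^w=\sum_D\Delta^w(c^D)\otimes D$ describes $X_w=\{z_w\neq0\}$. The cell
$\Delta^w(c^D)$ is empty if and only if $(u_w,c^D_w)$ lies strictly above the
lower convex hull of the points $(u_{w'},c^D_{w'})$.
\end{theorem}

\begin{proof}
By \cite{KSZ}, $\TV(\Sigma)$ is the normalized Chow quotient of the target of
$\varphi$. Up to a constant multiplicity, pushing cycles forward along $\varphi$
gives a finite map from the normalized Chow quotient of $X$ onto $\overline U$.
Its source has function field $K$, so it is $Y$.

Embed $R=\bigoplus_d\Gamma(X,L^d)$ in $K[M\oplus\Z]$ so that
$z_w=p_w\chi^{\til u_w}$. This ring is normal and finite over $\C[z]$. Let
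$\til\CD$ have the coefficients
\[
\til\Delta_D=\{\til\nu\mid\langle\til u_w,\til\nu\rangle\geq-c^D_w
\text{ for all }w\}.
\]
Linear programming duality gives
$\min\langle\til u,\til\Delta_D\rangle=-\min\langle Q(\til u),c^D\rangle$.
Let $\til u$ be sufficiently divisible. As $\Sigma$ refines the normal fan of
$Q(\til u)$, the $p^m$ with integral $m\in Q(\til u)$ generate an invertible
sheaf on $Y$. By the duality, this sheaf is $\mathcal O(\til\CD(\til u))$. Hence
$\til\CD(\til u)$ is semiample, and the section ring of $\til\CD$ is integral over
$\C[z]$. That ring is also integrally closed, being cut out of $K[M\oplus\Z]$ by
valuations. So it equals $R$. If $\til u$ is interior, write an element of $K$ as
a quotient of two homogeneous elements of $R$. Multiplying both by a monomial in
$z$ moves their degree to a multiple of $\til u$. Thus $\til\CD(\til u)$ is big,
and $\til\CD$ is a pp-divisor.

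Now localize at $z_w$. The coefficients \eqref{eq-loc} project isomorphically
onto the $\Delta^w(c^D)$, and the evaluations in the degrees $(u,0)$ are the
$\CD^w(u)$. So $\CD^w$ is a pp-divisor describing $X_w$. Localizing $\CD^{w'}$ at
$z_w/z_{w'}$ gives $\CD^w\cap\CD^{w'}$, so the gluing is that of $X$. The two
properties of a fansy divisor hold with $u=u_w-u_{w'}$, the levels
$c^D_{w'}-c^D_w$, and a multiple $E$ of
$\operatorname{div}(p_w/p_{w'})+\CD^{w'}(u)$. The last assertion holds because a
point of $\Delta^w(c)$ is the same as a lower supporting hyperplane through
$(u_w,c_w)$.
\end{proof}

The last assertion answers \cite[Problem 5.5]{AH}. We now turn to the question of
which vectors $c^D$ occur.

A \emph{valuation} will be a discrete valuation $v$ of $K$ over $\C$. We write it
as an embedding of $K$ into the field $F$ of Puiseux series in $t$ over an
algebraically closed field $\kappa\supseteq\C$. For $\nu\in N_\Q$ let
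$\bx_\nu\in X(\kappa)$ be the reduction of $t^\nu\bx$. Let
$\kappa_v\subseteq\kappa$ be the smallest algebraically closed extension of $\C$
over which all orbits $T\bx_\nu$ are defined.

\begin{lemma}\label{lem-centre}
Let $v$ be a valuation and $c=(v(p_w))_w$.
\begin{enumerate}
\item The centre of $v$ on $Y$ has dimension $\operatorname{trdeg}_\C\kappa_v$.
\item There are prime divisors $D_j$ with $c^{D_j}\in\tau(c)$ such that, modulo
affine functions, $c$ lies in the linear span of the $c^{D_j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The centre on $\TV(\Sigma)$ lies in the orbit of $\tau(c)$. Up to a finite
map, its coordinates are the residues of the $p^m$ for the relations $m$
supported on tight sets. The tight set of $\nu$ is the set of non-zero
coordinates of $\varphi(\bx_\nu)$, and those residues are the invariants that
separate the orbits with this support. It remains to use that $\varphi$ and
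$Y\to\overline U$ are finite.

(2) Take the prime divisors through the centre with $c^D\neq0$. Their images
meet the orbit of $\tau(c)$, so $c^D\in\tau(c)$. If a relation $m$ is orthogonal
to all these $c^D$, then $p^m$ is a unit at the centre, since $Y$ is normal.
Hence $\langle m,c\rangle=0$.
\end{proof}

\begin{proposition}\label{prop-trop}
Fix a fan structure on $\Trop(U)$, and let $c$ be non-zero modulo affine
functions. A positive multiple of $c$ is of the form $c^D$, modulo affine
functions, if and only if $c$ lies in a maximal cone $C$ of $\Trop(U)$ with
$\spann C\cap\spann\tau(c)=\Q c$.
\end{proposition}

\begin{proof}
Subdivide $\Sigma$ so that $c$ spans a ray, and let $Y'\to Y$ be the resulting
modification. The closure of $U$ meets the orbit of this ray in a possibly empty
variety $U_c$ of pure dimension $\dim Y-1$. Its tropicalization is the union of
the images modulo $\Q c$ of the cones $C\ni c$, see \cite[Chapter 6]{MS}. Its
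components are the images of the prime divisors of $Y'$ whose vector is a
positive multiple of $c$. One of these divisors survives on $Y$ exactly if the
image of $U_c$ in the orbit of $\tau(c)$ still has dimension $\dim Y-1$.
Tropicalization preserves dimensions and commutes with monomial maps, which
gives the stated condition.
\end{proof}

\section{The fansy divisor of $G/P$}\label{sec-GP}

Let $G$ be semisimple of adjoint type, with maximal torus $T$ and Weyl group
$W$. Let $P\supseteq T$ be a parabolic subgroup containing no simple factor of
$G$. Then $T$ acts effectively on $X=G/P$, and $M$ is the root lattice.

For $z_w$, $w\in W/W_P$, we take the extremal weight vectors of an ample bundle.
Their weights are $w\lambda$ for a dominant $\lambda$; only the differences of
these weights matter. The $X_w$ are the translates of the big cell, and they
cover $X$ by \cite[Lemma 3.1]{AH}. Each $X_w$ is an affine space with coordinates
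$\xi_{w,\alpha}$, whose weights are the roots $\alpha$ with
$\langle w\lambda,\alpha^\vee\rangle<0$.

\begin{theorem}\label{th-GP}
On its normalized Chow quotient, $G/P$ is given by the fansy divisor
$\sum_D\CS_D\otimes D$ with the maximal cells
\begin{align*}
\Delta^w_D&=\{\nu\mid\langle w\lambda-s_\alpha w\lambda,\nu\rangle\leq
\ord_D(p_{s_\alpha w}/p_w)\text{ for all roots }\alpha\}\\
&=\{\nu\mid\langle\alpha,\nu\rangle\geq-\ord_D(\xi_{w,\alpha}\chi^{-\alpha})
\text{ whenever }\langle w\lambda,\alpha^\vee\rangle<0\}.
\end{align*}
None of them is empty. Each $\CS_D$ coarsens the decomposition of $N_\Q$ into
alcoves. It is the common refinement of the subdivisions defined by the extremal
coordinates of the fundamental weights that occur in $\lambda$.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{th-proj}. Each $w\lambda$ is a vertex of the convex hull of
$W\lambda$, so $\Delta^w(c^D)$ is non-empty with a full-dimensional tail cone. A
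point $\nu$ lies in it if and only if $\bx_\nu\in X_w$, that is, if all
$\xi_{w,\alpha}$ are integral at $t^\nu\bx$. This gives the second formula, and
hence the claim about alcoves. It also gives the last claim, because $z_w$ is a
product of fundamental extremal coordinates.

If $\Delta^w_D$ and $\Delta^{w'}_D$ share a facet, then $w\lambda-w'\lambda$ is
parallel to a root $\alpha$, by the second formula. The two weights have the same
length, so $w'\lambda=s_\alpha w\lambda$. This gives the first formula.
\end{proof}

That the walls are orthogonal to roots is the dual form of a theorem of Gelfand
and Serganova \cite{GS}. The walls of the tail fan pass through the origin, and
we measure a coefficient by how far its walls have moved.

\begin{definition}
The \emph{spread} $\rho(D)$ is the least $\rho$ such that, after a translation of
$\CS_D$, every wall lies in a hyperplane $\langle\alpha,\cdot\rangle=s$ with
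$\alpha$ a root and $|s|\leq\rho$. We put $\rho(X)=\max_D\rho(D)$, and
$\rho(X)=0$ if $Y$ is a point.
\end{definition}

\section{Flags of points and lines as $T$-varieties}\label{sec-tame}

Let $n\geq5$, let $G$ be of type $\tA_{n-1}$, $\tB_n$, $\tC_n$ or $\tD_n$, and let
$J$ index the fundamental weights that occur in $\lambda$. We call $X$
\emph{tame} if $J\subseteq\{1,2,n-2,n-1\}$ in type $\tA$, and if
$J\subseteq\{1,2\}$ in the other types. Until Proposition~\ref{prop-rest} we
assume that $X$ is tame, that $2\in J$, and in type $\tA$ also that $n-2\in J$.

Let $V,V'$ be two-dimensional spaces, with $V=V'$ outside type $\tA$. Put
$I=\{1,\dots,n\}$, and add the index $0$ in type $\tB$. A point of $X$ is given
by vectors $a_i\in V$ and $b_i\in V'$, $i\in I$, with $a_0=b_0$, such that the
tensors $q_i=a_i\otimes b_i$ satisfy
\begin{equation}\label{eq-main}
\sum_{i\in I}\pi(q_i)=0.
\end{equation}
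Here $\pi$ is the natural map to $E=V\otimes V'$ in type $\tA$, to
$E=\operatorname{Sym}^2V$ in types $\tB,\tD$, and to $E=\Lambda^2V$ in type $\tC$.
If $1\in J$, there is a further vector $a_\infty\in V$, taken up to scale. If
$n-1\in J$, there is likewise a vector $b_\infty\in V'$.

We call all these vectors \emph{leaves}, and write $\mu$ for their number. The
sets $\{a_i,b_i\}$ with $1\leq i\leq n$ are the \emph{pairs}. The torus acts on a
pair with the weights $\varepsilon_i,-\varepsilon_i$. Thus $K$ consists of the
rational functions of the $q_i$ and of the directions of $a_\infty,b_\infty$ that
are invariant under a group $\Gamma$. In type $\tA$ this is the image of
$\GL(V)\times\GL(V')$ in $\GL(V\otimes V')$, and otherwise it is $\GL(V)$. We have
\begin{equation}\label{eq-dim}
\dim Y=\mu+\#I-\dim E-\dim\Gamma .
\end{equation}
A \emph{bracket} $[l,l']$ is the determinant of two leaves from the same space.
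The fundamental extremal coordinates are the brackets that involve neither $a_0$
nor a pair. We take for $\lambda$ the sum of the fundamental weights in $J$, so
that each $z_w$ is a product of $\#J$ such brackets.

\begin{definition}\label{def-pattern}
Write the leaves in coordinates as $l=(x_l,y_l)$. A \emph{pattern} $B$ is one of
the following substitutions.
\begin{enumerate}
\item[(I)] Multiply both leaves of one pair by $t^{1/2}$.
\item[(II)] For a set $S$ of leaves from the same space, replace each $l\in S$ by
$(x_l,ty_l)$.
\item[(III)] For disjoint sets $S,S'$ of leaves, replace each $l\in S$ by
$(x_l,ty_l)$ and each $l\in S'$ by $(tx_l,y_l)$. Call $i\in I$ \emph{crossing} if
it has one leaf in $S$ and one in $S'$. Multiply the leaves of all non-crossing
$i\in I$ by $t^{1/2}$.
\item[(IV)] Take disjoint sets $S,S'$ such that each $i\in I$ has both leaves in
$S$ or both in $S'$. Make the replacements of (III) without the factors
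$t^{1/2}$.
\end{enumerate}
We identify $(S,S')$ with $(S',S)$. Put $d_B=2$ if $B$ is of kind (III) or (IV)
and every leaf lies in $S\cup S'$, and put $d_B=1$ otherwise. Define
\begin{equation}\label{eq-cB}
d_B\,c^B[l,l']=\mathbf 1_{l,l'\in S}+\mathbf 1_{l,l'\in S'}
+\tfrac12\,\#\{\text{leaves among $l,l'$ multiplied by }t^{1/2}\},
\end{equation}
and extend $c^B$ additively to the products $z_w$.
\end{definition}

Call a set $S$ of leaves \emph{visible} if $a_0\notin S$, and $S$ either has
exactly two elements or contains three leaves no two of which form a pair. Let
$j(S)$ be the number of $i\in I$ with no leaf in $S$. In (III), let $k$ be the
number of crossing indices, and let $R$ be the set of leaves outside $S\cup S'$.

\begin{definition}\label{def-adm}
All patterns (I) are \emph{admissible}. The others are admissible if they satisfy
both of the following conditions.
\begin{enumerate}
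\item[(a)] In (II), $S$ is visible. In (IV), $S$ and $S'$ are visible. In (III),
$a_0\notin S\cup S'$, and $R\setminus\{a_0\}$ is empty or properly contains a
pair.
\item[(b)] The condition in the table holds.
\end{enumerate}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|p{3.1cm}|p{4.4cm}|p{3.1cm}}
&(II)&(III)&(IV)\\\hline
$\tA$&$j(S)\geq3$&at least two crossing $i$ have $a_i\in S$, and at least two
have $a_i\in S'$&never\\\hline
$\tB,\tD$&$j(S)\geq2$&$k\geq2$, $k+j(S)\geq3$, $k+j(S')\geq3$&
$S,S'$ contain at least two pairs each\\\hline
$\tC$&$j(S)\geq1$, and $S$ contains at most $n-2$ pairs&$k\geq2$&
$S,S'$ contain at least one pair each
\end{tabular}
\end{center}
\end{definition}

Note that (a) excludes (IV) in type $\tB$. Substitute a pattern $B$ into
\eqref{eq-main}, and divide each coordinate of the equation by the largest
possible power of $t$. Let $\CX_B$ be the open part of the resulting scheme over
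the $t$-line on which all brackets, divided in the same way, are invertible. It
comes with a rational map to $Y$.

\begin{theorem}\label{th-list}
For every admissible pattern $B$, the fibre of $\CX_B$ over $t=0$ is non-empty,
and each of its components dominates a prime divisor of $Y$. The coefficient of
each of these divisors is a translate of $\CS(c^B)$. Different patterns give
different divisors, and the coefficient of every other prime divisor of $Y$ is a
translate of the tail fan.
\end{theorem}

\begin{remark}
1) The translations depend on the choice of the $\chi^u$. For a divisor coming
from $B$, the translation vector $\nu$ is given by
$d_B\langle u,\nu\rangle=\ord_t\chi^u$, where $\chi^u$ is evaluated on the
substituted leaves.

2) For isotropic $2$-planes, put $\nu(a_i)=\nu_i$ and $\nu(b_i)=-\nu_i$. The
maximal cells of $\CS(c^B)$ are then the domains of linearity of
$\min\big(\nu(l)+\nu(l')+c^B[l,l']\big)$, where $[l,l']$ runs through the
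extremal brackets.
\end{remark}

The remaining tame varieties arise when $V$ or $V'$ has smaller dimension. A
vector in a one-dimensional space is then itself an extremal coordinate, unless
it is $a_0$, and $c^B$ still records the orders in $t$. We leave out the toric
variety $\PP^{n-1}$ and work up to duality in type $\tA$.

\begin{proposition}\label{prop-rest}
Theorem~\ref{th-list} holds for the remaining tame varieties with the following
patterns.
\begin{enumerate}
\item Type $\tA$ with $J=\{2,n-1\}$ or $\{1,2,n-1\}$: the patterns {\rm(I)}, and
{\rm(II)} in $V$ with $\#S\geq2$ and $j(S)\geq2$.
\item Type $\tA$ with $J=\{2\}$ or $\{1,2\}$: the patterns {\rm(II)} with
$2\leq\#S\leq\mu-2$, where $S$ is identified with its complement.
\item Type $\tA$ with $J=\{1,n-1\}$, and the other types with $J=\{1\}$: the
patterns {\rm(I)}.
\end{enumerate}
\end{proposition}

For $J=\{2\}$, part (2) is the list of Altmann and Hein. Both proofs are given in
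the next section.

\section{Trees and their cores}\label{sec-trees}

We keep the assumptions of Theorem~\ref{th-list} and fix a valuation $v$. The
leaves become vectors over $F$. The homothety classes of lattices in $V_F$ form a
tree, in which the classes of $\langle e,t^sf\rangle$, $s\in\Q$, form a path of
unit speed for every basis $e,f$. The directions at a point are the lines in the
reduction of the lattice. Each leaf defines an end, and we keep only the subtree
spanned by these ends.

In type $\tA$, let $\Theta$ be the product of the trees of $V$ and $V'$. In the
other types, let it be the diagonal in that product. We give $\Theta$ the sum of
the two metrics. Represent $\theta\in\Theta$ by lattices $\Lambda,\Lambda'$ of
determinant one, and put
\[
h_i(\theta)=\max\{s\mid q_i\in t^s\Lambda\otimes\Lambda'\},\qquad
H=\min_{i\in I}h_i.
\]
A motion in the first tree changes $h_i$ with slope $\frac12$ if it is directed
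towards $a_i$, and with slope $-\frac12$ otherwise. The same holds for $b_i$ in
the second tree. So $H$ is concave, and it tends to $-\infty$ at infinity. The
set where $H$ is maximal is the \emph{core}.

An index $i$ is \emph{active} at $\theta$ if $h_i(\theta)=H(\theta)$. We then
write $\bar q_i$ for the reduction of $t^{-H(\theta)}q_i$. We regard it as a form
on $\PP^1\times\PP^1$ in type $\tA$, and on the diagonal otherwise. It vanishes at
$(\delta,\delta')$ if $a_i$ has direction $\delta$ or $b_i$ has direction
$\delta'$. A \emph{base point} is a common zero of the active forms. If the core
is a point, we call that point its end.

\begin{lemma}\label{lem-core}
\begin{enumerate}
\item The core is a point or a segment that has equal speed in both factors. At
each of its points, the base points are the directions along the core.
\item At an end of the core, the active forms span a subspace of codimension at
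most one in the space of all forms. Their common stabilizer in $\Gamma$ is finite.
\item Let $\theta'$ be a point of the core nearest to $\theta$. Let
$\delta,\delta'$ be the directions from $\theta'$ to $\theta$, in those factors in
which the points differ. Then $i$ is active at $\theta$ if and only if it is
active at $\theta'$, $a_i$ does not have direction $\delta$, and $b_i$ does not
have direction $\delta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a point of the core. In type $\tA$ the active forms have no common
factor, and in the other types they have no common double root, since otherwise
$H$ could be increased. So there are at most two base points. In type $\tA$ it
also follows that $H$ decreases along every motion with different speeds in the
two factors. A motion with equal speeds keeps $H$ constant exactly if it is
directed towards a base point. Since the core is convex, this proves (1).

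At an end there is at most one base point. A single quadric with distinct roots
has two, and so do two decomposable forms of bidegree $(1,1)$ without common
factor. This gives the bound on the codimension. The active forms therefore
define a generically finite map on the cone over $\PP^1\times\PP^1$, respectively
over $\PP^1$, and (2) follows.

For (3), some index active at $\theta'$ avoids $\delta$ and $\delta'$. Otherwise
the forms would have a common factor in type $\tA$, or the core would continue
towards $\theta$. For such an index, $h_i$ drops by half the distance from
$\theta'$ to $\theta$. No $h_i$ can drop more, and it drops less if $a_i$ or $b_i$
has one of the given directions.
\end{proof}

A \emph{view} at $\theta$ consists of the active forms and the directions of the
following leaves: those of the active indices, $a_\infty$, $b_\infty$, and one
chosen leaf from each inactive pair. Views are taken up to $\Gamma$. A branch
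point of one of the trees is \emph{outer} if it is not on the projection of the
core. A \emph{visible cross-ratio} is a cross-ratio of four distinct directions
at an outer branch point: the direction towards the core, and the directions of
three leaves that include neither $a_0$ nor a pair.

\begin{lemma}\label{lem-view}
The field $\kappa_v$ is the smallest algebraically closed extension of $\C$ over
which the views at the points of the core and the visible cross-ratios are
defined.
\end{lemma}

\begin{proof}
The leaves $a_i,b_i$, $i\in I$, of $t^\nu\bx$ span lattices, which define a point
$\theta\in\Theta$. The point $\bx_\nu$ is given by the reductions of the leaves.
Both leaves of an index have non-zero reduction exactly if $q_i$ is primitive,
and this holds for precisely the active indices or for none. The orbit $T\bx_\nu$
records these reduced $q_i$, the directions of the non-zero reductions, and the
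directions of $a_\infty,b_\infty$. So it is determined by a view at $\theta$.

By Lemma~\ref{lem-core}(3), the active forms at $\theta$ arise from those at
$\theta'$ as follows. In each factor in which the points differ, one substitutes
$\delta$, respectively $\delta'$, and multiplies by the linear form that vanishes
in the direction of $\theta'$. A leaf shown at $\theta$ can also be shown at
$\theta'$. Hence the orbit is determined by a view at $\theta'$ and by the
cross-ratios of the directions shown at $\theta$. At an outer branch point these
are functions of the visible cross-ratios. On the projection of the core they
belong to a view on the core.

Conversely, every view on the core is recorded by an orbit. Indeed, scale the
lattices so that the active $q_i$ are primitive, and choose $\nu$ so that the
leaves to be shown become primitive. The active leaves then span the lattices.
Outside type $\tA$ the same choice records any visible cross-ratio. In type $\tA$
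it suffices to make all leaves of the space in question primitive at the branch
point.
\end{proof}

We now count parameters. If the core is a point, put $\til q_i=\bar q_i$ for the
active $i$. If it is a segment, choose bases $e,f$ and $e',f'$, equal outside
type $\tA$, such that its points are represented by
\[
\Lambda_s=\langle e_s,f_s\rangle=\langle t^{-s/2}e,\,t^{s/2}f\rangle,\qquad
\Lambda'_s=\langle t^{-s/2}e',\,t^{s/2}f'\rangle\qquad(|s|\leq\ell),
\]
and such that the active $q_i$ are primitive there. The intersection of the
$\Lambda_s\otimes\Lambda'_s$ has the basis
$t^\ell e\otimes e'$, $e\otimes f'$, $f\otimes e'$, $t^\ell f\otimes f'$. An index
is active somewhere on the core exactly if $q_i$ is primitive in this
intersection. In that case let $\til q_i\in\kappa^4$ be its reduction. Then
$\bar q_i$ is given by the first three coordinates at $s=-\ell$, by the middle two
for $|s|<\ell$, and by the last three at $s=\ell$.

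Write a direction leaving the core as $e_s+\alpha f_s$ if $s>-\ell$, and as
$\alpha e_s+f_s$ if $s=-\ell$. Suppose that $a_i,b_i$ leave the core at $s,s'$
with the coordinates $\alpha,\beta$. Expanding the product shows that, up to a
scalar,
\begin{equation}\label{eq-lead}
\til q_i=\begin{cases}
(\beta,1,0,\alpha)&\text{if }(s,s')=(\ell,-\ell),\\
(\alpha,0,1,\beta)&\text{if }(s,s')=(-\ell,\ell),\\
(1,0,0,\alpha\beta)&\text{if }s+s'=0,\ |s|<\ell,\\
(1,0,0,0)&\text{if }s+s'>0,\\
(0,0,0,1)&\text{if }s+s'<0.
\end{cases}
\end{equation}
The indices of the first two kinds are called crossing. They are the ones active
in the interior of the core. So they exist, and in type $\tA$ both kinds exist.

Let $n_1$ be the number of indices that are nowhere active, and $n_2$ the number
of outer branch points. Let $n_3$ be the number of positive values of $|s|$ at
which a leaf leaves the core, with $n_3=0$ if the core is a point. The
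\emph{data} of $v$ are the directions in which leaves leave the core, all
cross-ratios of directions at the outer branch points, and the $\til q_i$.

Fix the combinatorial type, including the active indices and the cases in
\eqref{eq-lead}. A subtree hanging off the core, with $\mu'$ leaves and $n'$
branch points, contributes $\mu'-n'$ parameters, counting its direction. Each
$\til q_i$ contributes one scalar. So the data form a point of a smooth variety
of dimension $\mu-n_2+\#I-n_1$. By \eqref{eq-main}, this point lies in the
subvariety
\[
Z=\Big\{\sum\pi(\til q_i)=0\Big\}.
\]

A group $\Gamma'$ of dimension $\dim\Gamma+n_3$ acts on $Z$ without changing any
view or cross-ratio. If the core is a point, it is $\Gamma$. For a segment, it is
generated by
\begin{itemize}
\item the diagonal torus of $\Gamma$;
\item the translations of the coordinate $\alpha$, at either end and in each
tree, with the induced action on the first or last coordinate of the $\til q_i$;
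\item for each of the $n_3$ values $d$, a one-parameter group that acts on both
reductions by $\diag(\zeta,\zeta^{-1})$ at $s=d$, and by the inverse at $s=-d$.
\end{itemize}
The last action is compatible with \eqref{eq-lead}. For $d<\ell$ it preserves the
products $\alpha\beta$, and for $d=\ell$ it multiplies the first and last
coordinates by the same factor. The stabilizers in $\Gamma'$ are finite. This
follows from Lemma~\ref{lem-core}(2) at the two ends, and from the presence of a
coordinate $\alpha\neq0$ for each $d<\ell$. Lemmas \ref{lem-centre} and
\ref{lem-view} and formula \eqref{eq-dim} now give
\begin{equation}\label{eq-count}
\codim_Y(\text{centre of }v)\ \geq\ n_1+n_2+n_3-(\dim E-\codim Z).
\end{equation}

Call $v$ \emph{exceptional} if $G$ is not of type $\tA$, the core is a point,
$n_1=0$, $n_2=2$, and there are two directions at the core, each leading to a
branch point, such that every index has both leaves in one of them.

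\begin{lemma}\label{lem-trans}
We always have $\codim Z\geq\dim E-1$, with equality if $v$ is exceptional. If
$n_1+n_2+n_3\leq2$ and $v$ is not exceptional, then the $\dim E$ equations of $Z$
have independent differentials along $Z$.
\end{lemma}

\begin{proof}
The derivatives with respect to the scalars are the $\pi(\til q_i)$. By
Lemma~\ref{lem-core}(2) they span a subspace $E'\subseteq E$ of codimension at
most one. For exceptional $v$, the equations are two linear conditions on the
scalars in types $\tB,\tD$, and they are vacuous in type $\tC$. This proves the
first sentence. For the second, we may assume $E'\neq E$.

In type $\tC$ this means that the core is a point and that both leaves of each
active index have the same direction. There are at least two such directions,
and each leads to an outer branch point. So $v$ is exceptional.

In the other types, group the indices that are active somewhere into classes,
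according to the directions in which their leaves leave the core. We claim that
either direction of a class determines the other, and that moving one of them
moves $\pi(\til q_i)$ out of $E'$ to first order. If the core is a point, then
$E'$ is the kernel of a bilinear form. This form is non-degenerate, because there
is no base point, and the claim follows. If the core is a segment, then
Lemma~\ref{lem-core}(2) at the two ends shows that the equation of $E'$ involves
both the first and the last coordinate. So the last two cases of
\eqref{eq-lead} do not occur, and the claim is clear in the first three.

Thus different classes have different directions. If the sum of the
$\pi(\til q_i)$ over some class is non-zero, then moving one of its directions
supplies the missing derivative. Otherwise every class has at least two members,
so each of its directions leads to an outer branch point. For a segment, a
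crossing class would give $n_2\geq2$ and $n_3\geq1$. So the core is a point. There
are at least two classes, hence exactly two with one direction each, and $v$ is
exceptional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-list}]
\emph{Step 1: The possible shapes.}
Let $v=\ord_D$ for a prime divisor $D$ of $Y$. By \eqref{eq-count} and
Lemma~\ref{lem-trans}, either $n_1+n_2+n_3\leq1$ or $v$ is exceptional. If the sum
is zero, an element of $T(F)$ makes all leaves primitive, with distinct
directions. Then $c^D$ is affine, and $\CS_D$ is a translate of the tail fan. The
same holds if $n_1=1$ and the inactive index is $0$, or if $n_2=1$ and the branch
point carries only $a_0$ and one other leaf. We discard these cases.

If $n_1$, $n_2$ or $n_3$ equals $1$, then suitable bases and an element of $T(F)$
bring the leaves into the form (I), (II) or (III), respectively, with $t$
replaced by an element of positive value. In (III) this element is $t^\ell$, and
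$S,R,S'$ consist of the leaves that leave the core at $\ell,0,-\ell$.

If $v$ is exceptional, the leaves beyond the two branch points have the forms
$(x_l,\tau y_l)$ and $(\tau'x_l,y_l)$. The mixed coordinate of \eqref{eq-main}
reads $\tau A+\tau'A'=0$. Here $A$ and $A'$ are the sums of
$x_{a_i}y_{b_i}\pm y_{a_i}x_{b_i}$ over the two groups of indices. The vanishing
of the reduction of $A$ or $A'$ is a proper closed condition on the positions of
the leaves at the branch point, and these positions are unconstrained on $Z$.
Since equality holds in \eqref{eq-count}, the data are generic in a component of
$Z$, up to $\Gamma'$. So $A$ and $A'$ are units, and we may take $\tau=\tau'$.
This is the form (IV).

In all four cases, $Z$ has pure dimension $\dim Y-1+\dim\Gamma'$.

\emph{Step 2: Condition {\rm(a)}.}
By Lemmas \ref{lem-centre} and \ref{lem-view}, a valuation with generic data has a
divisorial centre if the views and visible cross-ratios determine the data up to
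$\Gamma'$ and finitely many choices. If they always leave a further parameter
free, then no valuation of that shape has a divisorial centre.

By Lemma~\ref{lem-core}(2), the views at an end determine the active forms and
all directions there, up to $\Gamma$ and finitely many choices. The only
exception is the direction of an inactive $a_0$. This settles (I). In (II) and
(IV) it remains to determine the positions of the leaves of $S$, and likewise of
$S'$, on an affine line up to affine maps. For two leaves there is nothing to
determine. If $S$ is visible and larger, fix three leaves containing no pair.
Every further leaf forms a visible cross-ratio with two of them, so all positions
are determined. If $S$ is not visible, then either the position of $a_0$ is free
or there is no visible cross-ratio at all.

In (III), a leaf $a_0\in S\cup S'$ is inactive at the end where it leaves the
core. Its direction occurs neither in a view nor in \eqref{eq-lead}, so it is
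free. Suppose that $a_0\notin S\cup S'$. Then the views at the two ends determine
all $\til q_i$ and all directions at the ends, up to $\Gamma'$ and finitely many
choices. Indeed, two changes of coordinates at the ends that agree on the middle
coordinates have diagonal parts differing by some $\diag(\zeta,\zeta^{-1})$, so
together they come from $\Gamma'$.

What remains are the coordinates $\alpha_l$ for $l\in R$. The ends give exactly
the products $\alpha_{a_i}\alpha_{b_i}$ for the indices with both leaves in $R$,
including $i=0$, and the equations of $Z$ involve the $\alpha_l$ only through
these products. The views at the midpoint give exactly the ratios
$\alpha_l/\alpha_{l'}$, where $l,l'\neq a_0$ do not form a pair. If
$R\setminus\{a_0\}$ is non-empty and contains no pair, a common factor is free.
If it is a single pair, the ratio of its two coordinates is free. Otherwise all
$\alpha_l$ are determined up to finitely many choices. Altogether we obtain
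condition (a).

\emph{Step 3: Condition {\rm(b)}.}
We decide when data of the given shape exist. For (II), the absence of a base
point requires $j(S)\geq1$. In type $\tA$, say with $S$ in $V$, the equations
contain $\sum y_{a_i}b_i=0$, summed over these $j(S)$ indices. This needs three
terms. In types $\tB,\tD$ they contain $\sum y_{a_i}y_{b_i}=0$, which needs two.
In type $\tC$, the only equation has one non-zero term for each pair not contained
in $S$, and it needs two.

Conversely, assume these conditions. In type $\tA$, take generic $b_i$ and two
generic linear relations among them, the second supported on those $j(S)$
indices; they give the reductions of the $a_i$. In the other types, solve for one
$q_i$ with $i\geq1$ and no leaf in $S$, and choose everything else generically.
The same constructions, applied to the active indices, solve (I), since
$n-1\geq4$.

For (III), use \eqref{eq-lead}. The middle coordinates say that the scalars of the
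crossing indices sum to zero, with signs in type $\tC$ and separately for each kind
in type $\tA$. Each sum needs two terms, and in type $\tC$ there is no other
equation. Two crossing indices contribute arbitrary non-zero amounts to the first
and the last coordinate, independently of each other. Three or more, or the two
kinds in type $\tA$, contribute arbitrary amounts. A non-crossing index
contributes to the first coordinate exactly if it has no leaf in $S'$, and to the
last exactly if it has no leaf in $S$. This gives the column (III) of the table.

For (IV), both groups of indices must be non-empty, and in types $\tB,\tD$ the
scalars of each group must sum to zero. This gives the last column.

\emph{Step 4: The divisors and their coefficients.}
Let $B$ be admissible, and let $\CX_0$ be the fibre of $\CX_B$ over $t=0$. For
(I)--(III), $\CX_0$ is the preimage of $Z$ under the smooth surjection that takes
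the coordinates $(x_l,y_l)$ to their data. By Lemma~\ref{lem-trans}, $\CX_B$ is
smooth over the $t$-line along $\CX_0$. For (IV) there is the additional equation
$A+A'=0$. It is linear, with non-zero coefficients, in the $y_l$ of the pairs in
$S$, and these do not occur in the other equations of $\CX_0$. So $\CX_B$ is again
smooth along $\CX_0$. Rescaling the $y_l$, $l\in S$, solves this equation without
changing the data. In all cases, therefore, $\CX_0$ is non-empty and each of its
components dominates a component of $Z$.

The fibres over $t\neq0$ are open subsets of the solution set of
\eqref{eq-main}, so $\CX_B$ dominates $Y$. Along $\CX_0$, each $p^m$ is a unit
times $t^{d_B\langle m,c^B\rangle}$. Hence the map to $\TV(\Sigma)$ is regular
there, and by normality so is the map to $Y$. The order in $t$ along a component
of $\CX_0$ restricts to a valuation of shape $B$ with generic data. By Step 2,
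the component dominates a prime divisor $D$. Conversely, a divisor from Step 1
gives an $F$-point of $\CX_B$ whose reduction lies in $\CX_0$ and maps to the
generic point of that divisor. So all of them are obtained. The pattern is
determined by the valuation, through its trees and core.

It remains to find the integer $d$ with $\ord_t|_K=d\cdot\ord_D$. For (I), a
function $[a_i,l][b_i,l']/[a_j,l][b_j,l']$ has order one. For (II), so does a
cross-ratio of two leaves inside $S$ and two outside. For (III) and (IV), take a
cross-ratio of two leaves from $S$, one from $S'$, and a fourth leaf. It has order
one if the fourth leaf is outside $S\cup S'$, and order two if it is in $S'$.

Suppose finally that all leaves lie in $S\cup S'$. Then $\diag(1,-1)$ takes the
directions of the leaves at $t$ to those at $-t$. It takes $q_i(t)$ to
$\pm q_i(-t)$, with the same sign for all $i$. So $K$ is invariant under the
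involution $t\mapsto-t$ of $\CX_B$. This involution fixes $\CX_0$ pointwise, hence
all orders are even. Thus $d=d_B$ in every case, and $c^D=c^B$ modulo affine
functions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-rest}]
(1) Here $\dim V'=1$, so the second tree is a point. Formula \eqref{eq-dim} holds
with $\dim E=2$ and $\dim\Gamma=4$, if $\mu$ counts the leaves in $V$. All slopes
are $\pm\frac12$. Hence the core is a point, and the active forms span $E$ there.
So the equations of $Z$ are always independent, and \eqref{eq-count} leaves only
(I) and (II). The equation $\sum y_{a_i}b_i=0$ of Step 3 now needs two terms. The
rest of the proof is unchanged.

(2) Here $V'=0$. The orbits $T\bx_\nu$ record exactly the cross-ratios at the
branch points. Their number of parameters is $\mu-3$ minus the number of bounded
edges. So a divisor with non-affine $c^D$ has exactly one bounded edge, and
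Step 4 applies.

(3) Here $\dim V=\dim V'=1$. The field $K$ is the function field of the
hyperplane $\sum q_i=0$ in the projective space with coordinates $q_i$, or of the
whole space in type $\tC$. The orbits $T\bx_\nu$ record the residues of the ratios
of the $q_i$ of least value, that is, the centre of $v$ on this linear space. So
$Y$ has the same prime divisors as the linear space. Up to the torus we have
$a_i=b_i=q_i^{1/2}$. Hence only the divisors $q_i=0$ with $i\geq1$ have non-affine
$c^D$, and they give (I).
\end{proof}

\section{The other classical flag varieties}\label{sec-wild}

\begin{theorem}\label{th-dich}
Let $G$ be a simple classical group of rank $r\geq6$, and let $X=G/P$ with
$P\neq G$. If $X$ is tame, then $\rho(X)\leq2$. Otherwise
$\rho(X)\geq2^{r/6}/(21r)$.
\end{theorem}

\begin{proof}
Let $X$ be tame. By Theorem~\ref{th-GP}, each wall of $\CS(c^B)$ lies in a wall
for a single fundamental weight $\omega$. This wall is a level set of some
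$w\omega-s_\alpha w\omega$, which is a non-zero integral multiple of $\alpha$. The
level is a difference of two of the numbers \eqref{eq-cB}, and these lie in
$[0,2]$. The same holds in Proposition~\ref{prop-rest}. So $\rho(X)\leq2$.

Now let $X$ be not tame, and write $\xi_\alpha$ for the coordinates of the chart
$X_1$ of the unit element of $W$. Their weights contain an array $\alpha_{ij}$
with three rows and at least $r/2$ columns, whose linear relations are generated
by
\begin{equation}\label{eq-square}
\alpha_{ij}+\alpha_{i'j'}=\alpha_{ij'}+\alpha_{i'j}.
\end{equation}
In type $\tA$, choose $k\in J$ with $3\leq k\leq n-3$. Take the roots
$\varepsilon_j-\varepsilon_i$ with $i\leq k<j$, and keep three indices on the
smaller side. In the other types $J$ contains some $k\geq3$, and we take
$-\varepsilon_i-\varepsilon_j$ with $i\leq3<j$. In type $\tD$ we first apply the
diagram automorphism if $k=r-1$.

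We keep $3q+2$ columns, with $q$ as large as possible, so that
$q\geq r/6-4/3$. Label them by the points
\[
O=(0,0),\quad P_h=(2^h,0),\quad Q_h=(2^h,2^h),\quad R_h=(2^{h+1},2^h),
\]
where $0\leq h\leq q$ for $P_h$, and $0\leq h<q$ for $Q_h,R_h$. If column $j$ has
the label $(x,y)$, put $(c_{1j},c_{2j},c_{3j})=(x,y,0)$. Consider the monomial
valuation with value $c_{ij}$ on $\xi_{\alpha_{ij}}$ and a very large integral
value on the other $\xi_\alpha$. Let $v$ be its restriction to $K$. After
replacing $L$ by a power, we may add the $\xi_\alpha z_1$ to our system of
sections. By Theorem~\ref{th-proj}, this does not change $Y$.

Fix a column $j$. There is a $\nu\in N_\Q$ with
\[
c_{ij'}+\langle\alpha_{ij'},\nu\rangle
=(c_{ij'}-c_{ij})-\min_{i'}(c_{i'j'}-c_{i'j})\qquad\text{for all }i,j'.
\]
These numbers are non-negative, and so are those for the other roots. Hence $v$
has a tight set that contains $z_1$, the whole column $j$, and in every column
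$j'$ the rows where $c_{ij'}-c_{ij}$ is minimal. If two of the three entries of
a difference of columns agree, then they are minimal in this difference or in
its negative. So the corresponding relation \eqref{eq-square} is supported on a
tight set.

Let $D$ be one of the divisors of Lemma~\ref{lem-centre}(2), and put
$\gamma_{ij}=\ord_D(\xi_{\alpha_{ij}}\chi^{-\alpha_{ij}})$. Each of our tight sets
lies in a tight set of $c^D$. This has two consequences. First,
$\min\langle\alpha_{ij},\Delta^1_D\rangle=-\gamma_{ij}$. Second, whenever two
labels have the same $x$, the same $y$, or the same $x-y$, so do the
corresponding points $(\gamma_{1j}-\gamma_{3j},\gamma_{2j}-\gamma_{3j})$.

These conditions place $P_0$ on the horizontal line through $O$. They then
determine $Q_h$ from $O$ and $P_h$, $R_h$ from $P_h$ and $Q_h$, and $P_{h+1}$ from
$O$ and $R_h$. So the new points arise from the labels by a translation and a
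multiplication by an integer $\eta_D$. By the spanning property in
Lemma~\ref{lem-centre}(2), we can choose $D$ with $\eta_D\neq0$.

Take the relation \eqref{eq-square} for the rows $1,3$ and the columns $O,P_q$.
The alternating sum of the four minima
$\min\langle\alpha_{ij},\Delta^1_D\rangle$ has absolute value
$|\eta_D|2^q\geq2^q$, and it is invariant under translation. Translate $\CS_D$ as
in the definition of $\rho(D)$. The inner facet normals of $\Delta_D^1$ are
negative roots $\beta$, with levels $|s_\beta|\leq\rho(D)$. By duality, each of the
four minima equals $\sum m_\beta s_\beta$ for some expression
$\alpha_{ij}=\sum m_\beta\beta$ with $m_\beta\geq0$. Comparing heights gives
$\sum m_\beta<2r$. Therefore $2^q\leq8r\rho(D)$, and
$\rho(D)\geq2^{r/6}/(21r)$.
\end{proof}

\end{document}
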